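\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\ff{{\mathbb F}}
\def\zz{{\mathbb Z}}
\def\mc{{\mathcal C}}
\def\ms{{\mathcal S}}
\def\mk{{\mathcal K}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Inndiag}{Inndiag}

\begin{document}

\title[Invariable generation by elements of prime order]{Exactly one family and twelve further finite simple groups of Lie type are not generated invariably by two elements of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite simple groups of Lie type are not generated invariably by two elements of prime order. They are the groups $Sp_{2k}(2)'$ arising in a theorem of Guralnick, Shareshian and Woodroofe, and twelve others.
\end{abstract}

\maketitle

\section{Introduction}

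Two elements $x,y$ of a group $G$ {\it generate $G$ invariably} if $\langle x^g,y^h\rangle=G$ for every choice of $g,h\in G$. Each nonabelian finite simple group has such a pair, by work of Guralnick and Malle \cite{GM} and of Kantor, Lubotzky and Shalev \cite{KLS}. King \cite{King} showed that each also has an ordinary generating pair whose members have prime order. Dolfi, Guralnick, Herzog and Praeger conjectured in \cite[Section 6]{DGHP} that, with finitely many exceptions, a finite simple group of Lie type has a pair with both properties.

Guralnick, Shareshian and Woodroofe disproved the conjecture in \cite{GSW}. Set
$$
\mk:=\{45\}\cup\{b\ell^a : b\in\{1,2,3,6\},\ \ell \text{ prime},\ a\geq 1\}.
$$
Their main theorem says that no two elements of prime order generate $Sp_{2k}(2)$ invariably when $k\in\mk$. They also record several small groups with the same behavior, and they announce positive results for most groups of Lie type. Here we settle the question for every group of Lie type.

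\begin{thm}\label{thm.main}
A finite simple group of Lie type is not generated invariably by two elements of prime order if and only if it is isomorphic to one of
\begin{enumerate}
\item $Sp_{2k}(2)'$ with $k\in\mk$,
\item $L_4(2)$, $U_4(3)$, $\Omega_8^+(2)$, $P\Omega_8^+(3)$, or $\Omega_7(q)$ with $q\in\{3,5,7,17\}$,
\item $Sp_4(8)$, $Sp_6(4)$, $\Omega_{12}^+(2)$, or $\Omega_{24}^+(2)$.
\end{enumerate}
\end{thm}

In particular, the converse of the theorem in \cite{GSW} holds for all $k\geq2$. The smallest group $Sp_{2k}(2)$ that is generated invariably by two elements of prime order is $Sp_{40}(2)$. The groups in (2) are named in \cite{GSW}, where proofs for $\Omega_7(5)$, $\Omega_7(7)$ and $\Omega_7(17)$ are postponed; we give proofs for these. The groups in (3) appear to be new examples. The sporadic groups are treated in \cite{GSW2}. For alternating groups the problem depends on the distribution of primes, see \cite{Ter}.

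As in \cite{DGHP,GM,KLS}, our generators usually have Zsigmondy prime order, and we study their overgroups using \cite{GPPS}. The roles of quadratic forms and extension fields in $Sp_{2k}(2)$ were identified in \cite{GSW}. For these groups the results of \cite{GPPS} do not apply in general. We use instead that a subgroup fixing no quadratic form has nonzero first cohomology on the natural module. The proof relies on the classification of finite simple groups, and it involves no new machine computation.

\section{Proof of Theorem \ref{thm.main}}

\subsection{Zsigmondy primes}

Throughout, $q=p^f$ with $p$ prime, and $e':=\lcm(2,e)$ for a positive integer $e$. A prime is a {\it Zsigmondy prime} for $a^e-1$ if $a$ has order $e$ modulo that prime. For $e\geq2$, let $z_e$ be the largest Zsigmondy prime for $p^{fe}-1$. It exists unless $p^{fe}=64$, or $fe=2$ and $p+1$ is a power of $2$. We set $z_3:=7$ when $q=4$. Thus $q$ has order $e$ modulo $z_e$, and $z_e\equiv1 \bmod \lcm(2,fe)$.

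We need five results from number theory. The first three are due to St{\o}rmer, Nagell and Ljunggren, see \cite[Part A]{Rib}. The fourth is a special case of \cite[Theorem 1.1]{BGMP}, and the fifth is from \cite{Sch}.
\begin{itemize}
\item[(D1)] If $X^2+1=2Y^j$ with $Y>1$ and $j\geq3$, then $Y^j=13^4$.
\item[(D2)] If $X^2+X+1\in\{Y^j,3Y^j\}$ with $Y>1$ and $j\geq3$, then $X\in\{18,-19\}$.
\item[(D3)] If $|X|>1$, $\ell$ is an odd prime and $(X^\ell-1)/(X-1)$ is a square, then $X=3$.
\item[(D4)] The equation $2^\ell+1=3Y^j$ has no solution with $Y>2$ and $j\geq3$.
\item[(D5)] If $e\equiv4\bmod 8$ and $e>20$, then $2^e-1$ has at least two Zsigmondy primes.
\end{itemize}

\begin{lemma}\label{lem.zsig}
\begin{enumerate}
\item If $v\geq3$ is odd and $(q,v)\neq(2,3)$, then $\max(z_v,z_{2v})\geq4v+1$. Equality implies that $3$ divides $v$.
\item We have $z_4\geq13$ unless $q\in\{2,3,7\}$. If $e\geq8$ is a power of $2$, then $z_e\geq2e+1$.
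\item If $X^2+X+1\in\{7^j,3\cdot7^j\}$ with $j\geq1$, then $X\in\{2,4,18,-3,-5,-19\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the two primes are distinct and congruent to $1$ modulo $2v$. If they are $2v+1$ and $4v+1$, then $3$ divides $v$.

For (2), assume that $e\geq4$ is a power of $2$ and $z_e=e+1$. Then $f=1$ and $p^{e/2}+1=\gcd(2,p-1)(e+1)^j$ for some $j$. If $p=2$, then $2$ has order $2\log_2e$ modulo $e+1$, so $e=4$. If $p$ is odd, then $j\leq2$ by (D1), and this leaves only $e=4$ and $p\in\{3,7\}$.

Claim (3) follows from (D2) and a check of $j\leq2$.
\end{proof}

When $q=2$, we call $e$ {\it ample} if $z_e$ exists and $z_e>e'+1$.

\begin{lemma}\label{lem.ample}
Assume that $q=2$, $k\geq2$ and $k\notin\mk$. Then $2k=cv$ for some coprime $c\geq8$ and odd $v\geq5$ such that $c$ is ample and some $d\in\{v,2v\}$ with $d\not\equiv c\bmod4$ is ample.
\end{lemma}

\begin{proof}
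Let $v\geq5$ be odd. One of $v,2v$ is ample by Lemma \ref{lem.zsig}(1). Also $4v$ is ample, by (D5) and because $z_{20}=41$.

We claim that both $v$ and $2v$ are ample if $v=\ell^a$ is a prime power other than $5$ and $9$. If $v$ (respectively $2v$) is not ample, then $P=2v+1$ is the only Zsigmondy prime in question. Taking $X=2^{v/\ell}$ (respectively $X=-2^{v/\ell}$), we get
$$
(X^\ell-1)/(X-1)=\kappa P^j,
$$
where $\kappa=3$ if $\ell=3$ and $X<0$, and $\kappa=1$ otherwise. Note that $P\equiv3\bmod4$.

If $a=1$, then $\ell\geq7$, and $2^\ell-1=P^j$ or $2^\ell+1=3P^j$. Here $j>1$, and reduction modulo $4$ shows that $j$ is odd. The first equation fails because $(P^j+1)/(P+1)$ is odd and greater than $1$. The second fails by (D4). If $a\geq2$, then $\kappa P^j\equiv1\bmod4$. For $\kappa=1$ this makes $j$ even, contrary to (D3). For $\kappa=3$ it makes $j$ odd, so $j=1$ by (D2), and then $v=9$. The claim follows.

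Now write $k=2^iw$ with $w$ odd, and recall that $k\notin\mk$. If $i\geq2$, then $w\geq5$. We take $v=w$ and $c=2^{i+1}$, which is ample by Lemma \ref{lem.zsig}(2). If $i=1$, then $w=v_0v$ with coprime $v_0,v\geq5$, and we take $c=4v_0$. If $i=0$, then, since $3,5,9,15,45\in\mk$, some prime power $v_0\notin\{3,5,9\}$ divides $k$ exactly, and $v_1=k/v_0\geq5$. One of $(2v_1,v_0)$ and $(2v_0,v_1)$ serves as $(c,d)$.
\end{proof}

\subsection{Subgroups of classical groups}

When $G$ is classical, we work in the quasisimple matrix group. Its natural module $V$ has dimension $n$ over $F=\ff_{q^\delta}$, where $\delta=2$ in the unitary case and $\delta=1$ otherwise. The Aschbacher classes $\mc_1,\ldots,\mc_8,\ms$ are as in \cite{KL}. Lists of maximal subgroups of particular groups with $n\leq12$ are taken from \cite[Chapter 8]{BHR}.

In each proof of invariable generation, we choose $x$ and $y$ of prime orders $r$ and $s$. We let $M$ be a maximal subgroup containing conjugates of both, and we derive a contradiction.

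Let $g$ have odd prime order $s\neq p$. We call $g$ {\it rational} if all primitive $s^{th}$ roots of unity have the same multiplicity as eigenvalues of $g$ on $V$. Equivalently, the Brauer character of $V$ is rational at $g$. An {\it isolated constituent} of $g$ is a nontrivial irreducible $F\langle g\rangle$-submodule that has multiplicity one in $V$.

Let $q$ have order $d$ modulo $s$. Each orbit of $\langle q,-1\rangle$ on the primitive $s^{th}$ roots of unity is the set of eigenvalues of an $\ff_q\zz_s$-module of dimension $d'$. We call this module an {\it atom}. An atom has an invariant nondegenerate quadratic form. For even $d$, it is irreducible and of $-$ type. For odd $d$, it is the sum of two nonisomorphic dual irreducible modules and is of $+$ type.

If $s>d'+1$, then there are nonisomorphic atoms $A$ and $B$. If also $n=Nd'$, we write $g(s)$ for an element acting on $V$ as $A^{N-1}\perp B$. It has no nonzero fixed vector, and it has an isolated constituent of dimension $d$. Its quadratic form is of $-$ type exactly when $d$ and $n$ have the same $2$-part. It is rational only if $N=2$ and $s=n+1$.

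\begin{lemma}\label{lem.c3}
Let $M\in\mc_3$ be associated with a field extension of prime degree $t$. Let $g\in M$ have odd prime order and an isolated constituent of dimension $d$. Assume that $|g|$ does not divide $n$ or that $C_V(g)=0$. Then $t$ divides $d$. If $t=2$ and $V$ is symplectic or orthogonal, then $d\bmod4$ is determined by $M$.
\end{lemma}

\begin{proof}
Let $E\subseteq\mathrm{End}(V)$ be the field normalized by $M$. An element of prime order acting nontrivially on $E$ has order $t$, which divides $n$, and it has nonzero fixed vectors by Hilbert's Theorem 90. So $g$ centralizes $E$. The isolated constituent $W$ is then $E$-invariant, and $E$ embeds in $\mathrm{End}_{\langle g\rangle}(W)$, which has degree $d$ over $F$.

In the situation of the last claim, $d$ is even and $W$ is nondegenerate. The adjoint map induces the involutory automorphism of $\mathrm{End}_{\langle g\rangle}(W)=\ff_{q^d}$. So the adjoint map is trivial on $E$ if and only if $4$ divides $d$.
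\end{proof}

The next lemma is the part of the Main Theorem of \cite{GPPS} that we need. It is read from Examples 2.1--2.9 there, with \cite{BHR} deciding maximality when $n\leq12$. Subfield subgroups do not occur, because $z_{\delta e}$ is a Zsigmondy prime for $p^{f\delta e}-1$.

\begin{lemma}\label{lem.gpps}
Let $G$ be $SL_n(q)$ or $SU_n(q)$ with $n\geq4$, or $\Omega_8^-(q)$, or $\Omega_n^\epsilon(q)$ with $n\geq9$. Let $n/2<e\leq n$, where $(q,\delta e)\neq(4,3)$, and $e\neq6$ if $n\in\{8,9\}$. If $M$ is an irreducible maximal subgroup of order divisible by $z_{\delta e}$, then one of the following holds.
\begin{itemize}
\item[(a)] $M\in\mc_3\cup\mc_8$.
\item[(b)] $M$ is monomial or lies in $\mc_6\cup\ms$, and each prime divisor of $|M|$ is at most $n+2$ or divides $|F|-1$.
\item[(c)] $M/Z(G)$ has socle $L_2(u)$, where $u=2n+\eta$ is prime and $\eta=\pm1$. Each prime divisor of $|M/Z(G)|$ divides $un(n+\eta)$.
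\item[(d)] $M/Z(G)$ has socle $A_7$ in $L_4(q)$ or $U_4(q)$, $L_3(4)$ in $U_4(3)$, $M_{11}$ in $L_5(3)$, $M_{12}$ in $L_6(3)$, $M_{22}$ in $U_6(2)$, $J_3$ in $U_9(2)$, or $M_{24}$ in $L_{11}(2)$.
\end{itemize}
If $n\geq12$, $e\leq n-3$ and {\rm(a)} fails, then {\rm(b)} holds, and $M$ is monomial or has an alternating socle acting on the fully deleted permutation module.
\end{lemma}

\begin{lemma}\label{lem.field}
Let $M\in\ms$ have socle $S$, modulo scalars, of Lie type in characteristic $\ell\neq p$. Let $g\in M$ have prime order $s\geq5$ with $s\neq p$. If $g$ induces an automorphism outside $\Inndiag(S)$, then every $s^{th}$ root of unity is an eigenvalue of $g$.
\end{lemma}

\begin{proof}
By \cite[Proposition 4.9.1]{GLS}, $g$ is conjugate to a field automorphism. So it acts nontrivially on an abelian $\ell$-subgroup, and it has a regular orbit on the weight spaces of that subgroup.
\end{proof}

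\begin{lemma}\label{lem.transvection}
Let $q$ be odd. Let $G$ be $Sp_n(q)$ with $n\geq4$, or $SU_3(q)$, or $SL_3(q)$ with $q$ not a square. Then an element $x$ of order $r=z_{\delta n}$ and a transvection $y$ generate $G$ invariably.
\end{lemma}

\begin{proof}
Let $N$ be the normal closure of $\langle y\rangle$ in the irreducible group $\langle x,y\rangle$. Then $V$ is a direct sum of nontrivial irreducible $N$-modules, and each transvection in $N$ acts nontrivially on just one of them. So these summands are pairwise nonisomorphic, and $x$ permutes them. As $r>n$, there is only one summand.

By \cite{ZS}, an irreducible group generated by transvections in odd characteristic and dimension $n\geq3$ is conjugate to some $SL_n(q_0)$, $SU_n(q_0)$ or $Sp_n(q_0)$. Since $N\leq G$ and $x$ normalizes $N$, the choice of $r$ gives $N=G$.
\end{proof}

\subsection{Symplectic groups in characteristic two}

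Here $q$ is even, and ``quadratic form'' means one that polarizes to the given alternating form. Two such forms differ by the square of a linear form. So an element $g$ of odd order with $C_V(g)=0$ fixes exactly one of them. We regard $A_6$ and $U_3(3)$ as having characteristic $3$, and in this subsection we count ${}^2F_4(2)'$ as sporadic.

\begin{lemma}\label{lem.noform}
Let $n\geq8$, and let $M\leq Sp_n(q)$ be a member of $\ms$ that fixes no quadratic form. Assume that the socle $S$ of $M$ is of Lie type in characteristic $\ell$. Let $g\in M$ have prime order $r\geq5$ with $C_V(g)=0$.
\begin{enumerate}
\item If $\ell=2$, then $r$ divides $q-1$.
\item If $\ell\notin\{2,r\}$, then $g$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $S$ fixes at most one quadratic form, and so it fixes none. The quadratic forms make up an affine space over a Frobenius twist of $V$. Hence $H^1(K,V)\neq0$ whenever $S\leq K\leq M$. These facts persist for $\overline V=V\otimes\overline{\ff_2}$. Put $J=\Inndiag(S)$.

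For (1), assume that $r$ does not divide $q-1$. If $g\notin J$, then $g$ is conjugate to a field automorphism and normalizes a Sylow $2$-subgroup $U$ of $S$. It then centralizes the line $C_V(U)$, which is absurd. So $g\in J$.

By \cite{St}, $\overline V$ extends to a self-dual irreducible module $L(\lambda)$ for the simply connected algebraic group. Now $g$ acts on $\overline V$ as a scalar multiple of a semisimple element of that group. Both are isometries, so the scalar is $1$. Thus $0$ is not a weight of $L(\lambda)$.

Call an irreducible module {\it basic} if its highest weight is restricted and, in types $B$, $C$ and $F_4$, supported on short simple roots. By \cite[Theorems 1.1 and 11.1]{St}, $L(\lambda)$ is a tensor product of pullbacks of basic modules along isogenies. These factors are self-dual. A tensor product of two symplectic modules has an invariant quadratic form, so there is just one factor $L(\mu)$. As $M\in\ms$, it is not the natural module in type $C$.

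With that one exception, a self-dual irreducible module is orthogonal whenever its Weyl module has no trivial composition factor, see \cite[Section 2]{Kor}. So $\mu$ lies in the root lattice. We show that $0$ is a weight of $L(\mu)$, which is a contradiction.
\begin{itemize}
\item In the simply laced types this follows from \cite{Pre}.
\item In types $C_l$ and $F_4$, the short root subgroups generate a subgroup of type $D_l$ or $D_4$ with the same root lattice. The weight $\mu$ is restricted for this subgroup, so \cite{Pre} applies again.
\item In type $B_l$, the only nontrivial basic module is the spin module. Its highest weight is not in the root lattice, so this case does not arise.
\item In type $G_2$, since $n\geq8$, we have the adjoint module or the Steinberg module. Both have the weight $0$.
\end{itemize}

For (2), Lemma \ref{lem.field} shows that $g$ is a semisimple element of $J$. Put $K=M\cap J$, a normal subgroup of $J$. Since $H^1(K,V)\neq0$, the Brauer character $\varphi$ of $V$ lies in the principal $2$-block of $K$. So $\varphi$ lies under an irreducible Brauer character $\psi$ in the principal $2$-block of $J$. We have $J=KC_J(g)$, as $J=ST$ for a maximal torus $T$ containing $g$. By Clifford's theorem, $\psi(g)$ is a positive integer multiple of $\varphi(g)$.

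Now $\psi$ is an integral combination of restrictions of irreducible characters $\chi$ in the principal block. By \cite{BM}, such a $\chi$ occurs in a Deligne--Lusztig character $R_T^\theta$ only if $\theta$ has $2$-power order. By \cite[Theorem 7.5.5]{Car}, $\chi(g)$ is a rational combination of the numbers $\theta(g)\langle\chi,R_T^\theta\rangle$ with $g\in T$. As $g$ has odd order, $\theta(g)=1$ in each nonzero term. Hence $\varphi(g)$ is rational.
\end{proof}

\begin{prop}\label{prop.sp}
Let $q$ be even and $k\geq2$. Assume that $k\notin\mk$ if $q=2$, and that $(k,q)\neq(2,8),(3,4)$. Then $Sp_{2k}(q)$ is generated invariably by two elements of prime order.
\end{prop}

\begin{proof}
Assume first that $n=2k\geq8$. We choose primes $r,s\geq5$, modulo which $q$ has orders $c,d$.
\begin{itemize}
\item If $q=2$, take $c,d$ from Lemma \ref{lem.ample}, and let $r=z_c$ and $s=z_d$.
\item If $q\geq8$, let $r=z_n$ and let $s\geq5$ divide $q-1$. So $(c,d)=(n,1)$.
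\item If $q=4$ and $k$ is even, let $r=z_n$ and $s=5$. So $(c,d)=(n,2)$.
\item If $q=4$ and $k$ is odd, let $r$ be the largest Zsigmondy prime for either $2^k-1$ or $2^{2k}-1$, and let $s=5$. So $(c,d)=(k,2)$.
\end{itemize}
We claim that $r\geq3n+1$ when $q\geq4$. This is clear for $q\geq8$. For $q=4$ we have $r\equiv1\bmod n$ and $r\geq2n+1$, using Lemma \ref{lem.zsig}(1) if $k$ is odd. If $r=2n+1$, then either $2$ is a primitive root modulo $r\equiv1\bmod8$, or $2$ is a square modulo $r\equiv5\bmod8$. Both are impossible.

Let $x=g(r)$ and $y=g(s)$. Neither has exactly two atoms, so neither is rational. In every case $\lcm(c,d)=n$ and $\gcd(c,d)\leq2$, and just one of $c,d$ has the same $2$-part as $n$. The quadratic forms fixed by $x$ and $y$ therefore have opposite types, and $M$ fixes no quadratic form.

The dimension of an $M$-invariant subspace is divisible by $c$ and by $d$, so $M$ is irreducible. An element of prime order without nonzero fixed vectors stabilizes each summand of any direct sum decomposition that it preserves. So $M\notin\mc_2$. Lemma \ref{lem.c3} shows that $M\notin\mc_3$. If $c=n$, then no subfield subgroup contains $x$. If $q=4$, then none contains $y$, whose multiset of eigenvalues is not stable under squaring. So $M\in\ms$. Let $S$ be its socle.

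If $S$ is of Lie type in characteristic $2$, then Lemma \ref{lem.noform}(1) fails for $x$. If $S$ is of Lie type in odd characteristic, then Lemma \ref{lem.noform}(2) fails for $x$ or for $y$. If $S=A_j$, then $x$ is not conjugate to all of its nontrivial powers, so $j\in\{r,r+1\}$. Likewise $j\in\{s,s+1\}$, a contradiction.

So $S$ is sporadic and $r,s\leq71$. We use the bounds on degrees in \cite[Proposition 5.3.8]{KL}. If $q\geq4$, then $r\geq29$ and $n\leq23$. But a sporadic group with a prime divisor at least $29$ has no nontrivial representation of degree less than $28$. If $q=2$, then $c$ and $d$ are ample, so $r,s\in\{17,31,41,43\}$. The orders of $2$ modulo these primes are $8,5,20,14$. Thus $S$ is $J_4$, the Baby Monster or the Monster, and $n=\lcm(c,d)\leq70$. This is again too small.

Now let $n=4$, so $q\geq4$ and $q\neq8$. Take $r=z_4$ and $s=z_2\geq5$, and let $y$ have eigenvalues $\zeta^{\pm1},\zeta^{\pm2}$. The maximal overgroups of $x$ are among $O_4^-(q)$, $Sp_2(q^2).2$ and $Sz(q)$. An element of order $s$ has eigenvalue $1$ in the first and repeated eigenvalues in the second. The third has order prime to $s$.

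Finally, let $n=6$, so $q\geq8$. If $q\neq16$, take $r=z_6$ and a prime $s\geq7$ dividing $q-1$. If $q=16$, take $r=z_3=13$ and $s=17$. Let $y$ have eigenvalues $\zeta^{\pm1},\zeta^{\pm1},\zeta^{\pm3}$. Then $x$ and $y$ fix quadratic forms of opposite types and have no common proper nonzero invariant subspace. The remaining maximal overgroups of $x$ are $Sp_2(q^3).3$, $G_2(q)$ and, when $q=16$, $Sp_6(4)$.

The first does not contain $y$, by Lemma \ref{lem.c3}. Semisimple elements of $G_2(q)$ have eigenvalues $\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1}$ with $\alpha\beta\gamma=1$, whereas $\pm1\pm1\pm3\not\equiv0\bmod s$. Elements of order $17$ in $Sp_6(4)$ have nonzero fixed vectors.
\end{proof}

\subsection{Linear and unitary groups}

\begin{prop}\label{prop.lu}
Every simple group $L_n(q)$ or $U_n(q)$ other than $L_2(9)$, $L_4(2)$ and $U_4(3)$ is generated invariably by two elements of prime order.
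\end{prop}

\begin{proof}
Let $G=L_2(q)$. If $q=p\geq5$, take $r=p$ and $s$ dividing $(p+1)/2$. The only maximal overgroup of $x$ has order $p(p-1)/2$. This covers $L_2(4)\cong L_2(5)$ as well. If $q=8$, take $(r,s)=(7,3)$. Otherwise take $r=z_2$. The maximal overgroups of $x$ are dihedral of order dividing $2(q+1)$, or are $A_5$ with $r=5$ and $f=2$. We take $s=p$ if $p$ is odd, and $s$ dividing $q-1$ if $p=2$.

Let $n=3$. We may omit $L_3(2)\cong L_2(7)$. Take $r=z_{3\delta}$. If $G=SL_3(q)$ with $q$ a square, then the maximal overgroups of $x$ are among the normalizers of a Singer cycle, of $SU_3(q^{1/2})$ and, for $q=4$, of $SL_3(2)$. None has order divisible by $s=z_2$. In the other cases, Lemma \ref{lem.transvection} applies if $q$ is odd. If $q$ is even, the only maximal overgroup of $x$ has odd order, and we take $s=2$.

Let $G=SL_n(q)$ with $n\geq4$. In $SL_6(2)$, take $r=31$ and let $y$ have order $7$ with $C_V(y)=0$. The maximal overgroups of $x$ fix a $1$-space or a hyperplane, and $y$ fixes neither.

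Otherwise take $r=z_n$ and $s=z_d$, where $d=n-1$ if $n$ is even or $q$ is a square, and $d=n-2$ if not. Then $s\geq2d+1$. The element $x$ is irreducible, and we apply Lemma \ref{lem.gpps} with $e=n$.

Since $\gcd(n,d)=1$, Lemma \ref{lem.c3} excludes $\mc_3$. One of $n,d$ is odd, which excludes symplectic and orthogonal subgroups. When $q$ is a square, one of $n,d$ is even, which excludes unitary subgroups. Case (b) fails because $\max(r,s)\geq2n-1>n+2$.

In case (c), only one prime divisor of $|M/Z(G)|$ exceeds $n+1$. For odd $n$, both $r$ and $s$ do. For even $n$, we get $u=s=2n-1$, and $r$ does not divide $n(n-1)$.

In case (d), the socle $A_7$ requires $(r,s)=(5,7)$. Then $q\in\{3,7\}$ by Lemma \ref{lem.zsig}(2), and so $s\in\{13,19\}$, a contradiction. The socles $M_{11}$, $M_{12}$ and $M_{24}$ are excluded by $s=13$, $r=7$ and $r=89$, respectively.

Let $G=SU_n(q)$ with $n\geq4$. The group $U_4(2)\cong PSp_4(3)$ is covered by Lemma \ref{lem.transvection}. In $U_5(2)$ and $U_6(2)$, take $r=11$. In $U_5(2)$, the only maximal overgroup of $x$ is $L_2(11)$, which misses one of the two classes of involutions. In $U_6(2)$, the maximal overgroups are $U_5(2)$ and copies of $M_{22}$. Each involution of $M_{22}$ lies in a subgroup $L_2(11)$, which is reducible and hence fixes a nonsingular $1$-space. So we can take $y$ of Jordan type $(2,2,2)$.

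In the remaining cases with $n$ odd, take $r=z_{2n}$ and $s=z_{2n-4}$. Then $x$ is irreducible, and Lemma \ref{lem.c3} excludes $\mc_3$. Since $r>n+2$ and $s>n+1$, cases (b) and (c) fail. For $U_9(2)$ we have $s=43$, so (d) fails.

In the remaining cases with $n$ even, take $r=z_{2n-2}$. Let $y\in GL_{n/2}(q^2)\leq GU_n(q)$ have order $s=z_n$. The proper nonzero invariant subspaces of $x$ have dimension $1$ or $n-1$, while $y$ has no eigenvalue in $F$. So $M$ is irreducible. Lemma \ref{lem.c3} excludes $\mc_3$, and $r\geq2n-1$ excludes (b). In (c) we get $u=r=2n-1$, and $s>n$ does not divide $n(n-1)$. In (d) we get $n=4$ and $(r,s)=(7,5)$. Then $q=7$ by Lemma \ref{lem.zsig}(2), and so $r=43$, a contradiction.
\end{proof}

\subsection{Orthogonal groups}

\begin{prop}\label{prop.even}
Let $n=2m\geq8$. Every group $P\Omega_n^\pm(q)$ other than $\Omega_8^+(2)$, $P\Omega_8^+(3)$, $\Omega_{12}^+(2)$ and $\Omega_{24}^+(2)$ is generated invariably by two elements of prime order.
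\end{prop}

\begin{proof}
Assume first that $m$ is odd. Let $e\geq8$ be the power of $2$ with $m<e<n$, and take $s=z_e$. By Lemma \ref{lem.zsig}(2), $s>n+2$. Take $r=z_n$ for $-$ type and $r=z_m$ for $+$ type, so that $r\equiv1\bmod n$. A proper nonzero $x$-invariant subspace has dimension $m$, and $y$ fixes no subspace of this dimension. So $M$ is irreducible.

Lemma \ref{lem.c3} excludes $\mc_3$, and case (b) of Lemma \ref{lem.gpps} fails. In case (c), we have $s=u$, and $r$ divides $n(n+\eta)$. So $\eta=1$ and $e$ divides $2n=4m$, which is false.

Assume next that $m$ is even and the type is $-$. Take $r=z_n$ and $s=\max(z_{m-1},z_{n-2})$, with $s=7$ for $\Omega_8^-(2)$. Then $x$ is irreducible, and Lemma \ref{lem.c3} excludes $\mc_3$. Case (b) fails, since $s\geq2n-3$ by Lemma \ref{lem.zsig}(1), except in $\Omega_8^-(2)$, where $r=17$. In case (c), $r\equiv1\bmod n$ forces $\eta=1$. But no prime congruent to $1$ modulo $n-2$ divides $(2n+1)n(n+1)$.

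Assume now that $m\geq6$ is even and the type is $+$.
\begin{itemize}
\item If $m\in\{2v,4v\}$ with $v$ odd, then $v\geq3$ and $(q,v)\neq(2,3)$. Put $e=n-4$ and $s=\max(z_v,z_{2v})$.
\item If $8$ divides $m$, put $s=z_8$. Put $e=n-6$, except that $e=14$ when $n=16$.
\end{itemize}
By Lemma \ref{lem.zsig}, $y=g(s)$ is defined. It has an even number of atoms, so it lies in $G$. Take $r=z_e$.

If $M$ is reducible, then, passing to an orthogonal complement if necessary, we find that $C_V(x)$ contains an irreducible $\langle y\rangle$-submodule. Comparing dimensions, this submodule has dimension $3$ and $\dim C_V(x)=4$. The submodule is totally isotropic and $C_V(x)$ is nondegenerate, a contradiction. Lemma \ref{lem.c3} excludes $\mc_3$.

If $n=16$, then $r\geq29$ and $r\neq31$, which excludes (b) and (c). Otherwise the last claim of Lemma \ref{lem.gpps} shows that (b) holds and that $y$ is rational. So $m=2v$ and $s=4v+1$. By Lemma \ref{lem.zsig}(1), $3$ divides $v$, and so $e+1=n-3$ is not prime. Hence $r\geq2e+1>n+2$, contrary to (b).

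We are left with $P\Omega_8^+(q)$ for $q\geq4$. Take $r=z_6$ if $q\neq5$, and $r=z_3=31$ if $q=5$. By \cite[Table 8.50]{BHR}, a maximal overgroup of $x$ satisfies one of the following.
\begin{itemize}
\item Up to triality, it stabilizes a subspace of dimension $1$ or $2$. This subspace is nonsingular unless $q=5$.
\item It has socle $U_3(q)$, with $q\equiv2\bmod3$.
\item Its order has no prime divisor greater than $7$.
\end{itemize}

If $q\neq7$, let $s=z_4\geq13$ and $y=g(s)$. Only the first possibility needs attention. Say $y$ has eigenvalues $\zeta^{\pm a},\zeta^{\pm qa},\zeta^{\pm b},\zeta^{\pm qb}$, where $b\notin a\langle q\rangle$ modulo $s$. On the half-spin modules, the exponents are $(\pm a\pm qa\pm b\pm qb)/2$. None of them is $0$, since the four residues $\pm1\pm q$ form a coset of $\langle q\rangle$. So all irreducible constituents of $y$ and of its triality images have dimension $4$, and $y\notin M$.

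If $q=7$, then $r=43$, and again only the first possibility remains. Let $y$ have order $7$ and Jordan type $(5,3)$. This is the subregular class, so triality preserves the Jordan type. Such an element fixes no nonsingular vector, and hence no nondegenerate subspace of dimension $1$ or $2$.
\end{proof}

\begin{prop}\label{prop.odd}
Let $q$ be odd and $n=2m+1\geq7$. If $n=7$, assume that $q\notin\{3,5,7,17\}$. Then $\Omega_n(q)$ is generated invariably by two elements of prime order.
\end{prop}

\begin{proof}
Let $n=7$. The only pairs of consecutive positive integers without prime divisors greater than $3$ are $(1,2)$, $(2,3)$, $(3,4)$ and $(8,9)$. So some prime $s\geq5$ divides $q-\epsilon$, for some $\epsilon=\pm1$. Let $y$ have eigenvalue $1$ once and eigenvalues $\zeta^{\pm1}$ three times each. Its only invariant hyperplane is nondegenerate of type $\epsilon$.

Take $r=z_6$ if $\epsilon=1$, and $r=z_3$ if $\epsilon=-1$. The maximal overgroups of $x$ are among the stabilizer of a hyperplane of type $-\epsilon$, $G_2(q)$, $Sp_6(2)$ and the monomial subgroups. When $\epsilon=-1$, we must add the stabilizer of a totally singular $3$-space and $SO_7(q^{1/2})$.

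Now $y$ lies in no $G_2(q)$, since $\pm1\pm1\pm1\not\equiv0\bmod s$. It is not rational, which excludes $Sp_6(2)$ and the monomial subgroups. When $\epsilon=-1$, its invariant totally singular subspaces have even dimension, and $\zeta^{q^{1/2}}\neq\zeta^{\pm1}$. So $y\notin M$.

Let $n\geq9$ and take $r=z_{2m}$. If $3$ does not divide $m$, take $s=z_m$. If $3$ divides $m$, let $s$ be the largest prime divisor of $q^2+q+1$, so $s\geq13$ by Lemma \ref{lem.zsig}(3). Let $y$ act on a hyperplane of $+$ type as a sum of copies of one atom. Each of $x,y$ fixes only one $1$-space, and the orthogonal complements have opposite types. Since the proper nonzero invariant subspaces of $x$ have dimension $1$ or $n-1$, $M$ is irreducible. The class $\mc_3$ is empty if $n$ is prime, and otherwise it is excluded by Lemma \ref{lem.c3}. So case (b) or (c) of Lemma \ref{lem.gpps} holds.

Suppose that $3$ does not divide $m$. The primes $r,s$ are distinct and congruent to $1$ modulo $m$. In both (b) and (c), this forces $\{r,s\}$ to be $\{m+1,2m+1\}$ or $\{2m+1,4m+1\}$. Each of these sets contains a proper multiple of $3$, a contradiction.

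Suppose that $3$ divides $m$. Then $y$ has eigenvalue $1$ once, and six primitive $s^{th}$ roots of unity with multiplicity $m/3\geq2$ each. The other primitive roots do not occur. In particular $y$ is not rational. So $M$ is not monomial, and $M$ does not have an alternating socle acting on the fully deleted permutation module.

Here $n\geq13$ and $n\equiv1\bmod6$. By \cite[Examples 2.6--2.9]{GPPS} (see also \cite[Table 7]{King}), the socle $S$ of $M$ is one of the following, with $u$ prime to $p$.
\begin{itemize}
\item[(i)] $L_2(u)$, with $n\in\{u,u\pm1\}$.
\item[(ii)] $L_d(u)$ or $U_d(u)$, with $d$ an odd prime and $n=r=(u^d\mp1)/(u\mp1)$.
\item[(iii)] $PSp_{2d}(u)$, with $d\geq1$, $u$ odd and $n=(u^d\pm1)/2$.
\end{itemize}
In each case $|\Inndiag(S):S|\leq2$, so $y\in S$ by Lemma \ref{lem.field}. Let $\varphi$ be the Brauer character of $V$.

In (i), $\varphi(y)$ is $0$, $\pm1$ or $\pm(\xi+\xi^{-1})$ with $\xi^s=1$. The multiplicities of the primitive roots then differ by at most one, a contradiction.

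In (ii) and (iii), $V$ is a Weil module, see \cite{GT,GMST}. In (ii), it is labelled by a linear character $\alpha$ of $\zz_{u\mp1}$ of order prime to $p$, and the values of $\varphi$ lie in the field generated by those of $\alpha$. The dual module is labelled by $\alpha^{-1}$. So $\alpha^2=1$ and $y$ is rational, a contradiction.

In (iii), the character formulas in \cite{Ger} show that $\varphi(y)$ is rational unless $s$ divides $u$. In that case $\varphi(y)=(\pm1+\omega)/2$ with $\omega^2\in\zz$. Our $\varphi(y)$ has degree $(s-1)/6$ over ${\mathbb Q}$. So $s=13$ and
$$
\varphi(y)=1+\frac m3\cdot\frac{-1\pm\sqrt{13}}2.
$$
Comparing rational parts gives $1-m/6=\pm1/2$, so $n=19$. But $19\neq(13^j\pm1)/2$ for all $j$.
\end{proof}

\subsection{Exceptional groups}

\begin{prop}\label{prop.exc}
Every simple exceptional group of Lie type, including ${}^2F_4(2)'$, is generated invariably by two elements of prime order.
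\end{prop}

\begin{proof}
The groups $G_2(2)'\cong U_3(3)$ and ${}^2G_2(3)'\cong L_2(8)$ were handled above. For ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$ with $q\geq8$, and ${}^3D_4(q)$, take $r=z_4$, $z_6$, $z_{12}$ and $z_{12}$, respectively. The only maximal overgroup of $x$ is a torus normalizer $T.4$, $T.6$, $T.12$ or $T.4$. See \cite{BHR}, and \cite{Mal} with the correction in \cite{Cra}. We take a prime $s\geq5$ dividing $q-1$ in the first three cases, and $s=3$ in the last.

For ${}^2F_4(2)'$, $G_2(3)$ and $G_2(4)$, we take $r=13$ and use \cite{atlas}.
\begin{itemize}
\item In ${}^2F_4(2)'$, the maximal overgroups of $x$ are $L_3(3){:}2$ and $L_2(25)$. In these, each involution commutes with an element of order $3$. Take $y$ in class $2A$, whose centralizer has order $2^{11}\cdot5$.
\item In $G_2(3)$, they are $L_3(3){:}2$ and $L_2(13)$. In these, each element of order $3$ commutes with an involution. Take $y$ in class $3C$, whose centralizer has order $3^6$.
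\item In $G_2(4)$, they are $U_3(4){:}2$ and $L_2(13)$. In these, each element of order $3$ lies in a Frobenius group $13{:}3$, and so it has nonzero fixed vectors on the $6$-dimensional module. Take $y$ central in $SL_3(4)$, so that it has none.
\end{itemize}

For $G_2(q)$ with $q\geq5$, take $r=z_6$ and let $s$ be the largest prime divisor of $q^2+q+1$. By \cite{BHR}, $M$ must be $L_2(13)$ with $\{r,s\}=\{7,13\}$. By Lemma \ref{lem.zsig}(3), $s\neq7$. If $r=7$, then $f=1$, and the same lemma gives $q\in\{5,19\}$. But then $s\in\{31,127\}$.

For $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$, take $r=z_8$, $z_9$ and $z_{18}$, respectively, and $s=z_{12}$. By \cite{Cra}, the maximal overgroups of $x$ are among the normalizers of
\begin{itemize}
\item $B_4(q)$, $C_4(q)$ and $L_2(17)$ in $F_4(q)$,
\item $L_3(q^3)$, ${}^2E_6(q^{1/2})$, $L_2(19)$ and $J_3$ in $E_6(q)$,
\item $U_3(q^3)$ and $L_2(19)$ in ${}^2E_6(q)$.
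\end{itemize}
None has order divisible by $s$.

For $E_7(q)$ and $E_8(q)$, take $(r,s)=(z_c,z_d)$, where $(c,d)=(14,18)$ and $(30,24)$, respectively. We go through the list in \cite[Theorem 8]{LS}. Subfield subgroups have order prime to $r$. Among the subgroups coming from closed subgroups of positive dimension, $r$ divides the orders only of the normalizers of $U_8(q)$ and $L_2(q^7)$ in $E_7(q)$, and of a torus of order $\Phi_{30}(q)$ in $E_8(q)$. These have order prime to $s$.

Next consider the exotic local subgroups, the Borovik subgroup, and the almost simple subgroups not of Lie type in characteristic $p$. In $E_8(q)$, their orders have no prime divisor greater than $61$, while $s\geq73$. In $E_7(q)$, only the socles $L_2(29)$ and $Ru$ can have order divisible by $r$. Neither has a prime divisor congruent to $1$ modulo $18$.

The remaining subgroups have socle $X(p^b)$, of untwisted rank at most half that of $G$. Either $X$ is $A_1$, ${}^2B_2$ or ${}^2G_2$ and $p^b\leq2624$, or $p^b\leq9$, or $X(p^b)$ is $L_3(16)$ or $U_3(16)$. Each of $c,d$ must divide $bi$ for some $i$ such that $\Phi_i$ divides the order polynomial of $X$. In the first case this gives $b\geq\lcm(c,d)/6\geq20$, which is too large. Otherwise $b\leq4$. For $E_7(q)$ we need $7\mid i$, which is impossible in rank at most $3$. For $E_8(q)$ we need $5\mid i$, so $X$ is $A_4$ or ${}^2A_4$ and $b\leq3$. But then no $bi$ is divisible by $24$.
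\end{proof}

\subsection{Groups that are not generated invariably}

Suppose that $x,y$ have prime orders and generate $G$ invariably. We use three observations. The first two follow from Sylow's Theorem.
\begin{itemize}
\item[(O1)] The orders of $x$ and $y$ differ.
\item[(O2)] If one of $x,y$ has order $p$, then the other lies in no proper parabolic subgroup.
\item[(O3)] Let $G$ be normal in $\widetilde G$, and assume that the $\widetilde G$-class of $x$ is a single $G$-class. Then no proper subgroup of $G$ contains $\widetilde G$-conjugates of both $x$ and $y$.
\end{itemize}

\begin{lemma}\label{lem.smallsp}
Neither $Sp_4(8)$ nor $Sp_6(4)$ is generated invariably by two elements of prime order.
\end{lemma}

\begin{proof}
The order of $Sp_4(8)$ is $2^{12}\cdot3^4\cdot5\cdot7^2\cdot13$. Each of $O_4^-(8)$, $Sp_2(64).2$ and $Sz(8)$ contains a Sylow $5$-subgroup and a Sylow $13$-subgroup. We claim that every element of order $2$, $3$ or $7$ is conjugate into one of these three groups.

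The subgroup $O_2^+(8)\times O_2^-(8)$ of $O_4^-(8)$ meets two of the three classes of involutions. It also meets every class of elements of order $3$ or $7$ with nonzero fixed vectors. A graph automorphism takes $O_4^-(8)$ to $Sp_2(64).2$. So the latter meets the third class of involutions, and every class with eigenvalues $\zeta,\zeta,\zeta^{-1},\zeta^{-1}$ of order $3$ or $7$. The elements that remain have order $7$ and four distinct eigenvalues. They generate a single class of subgroups, which includes the Sylow $7$-subgroups of $Sz(8)$. This proves the claim.

So the orders of $x$ and $y$ lie in $\{2,3,7\}$. Every element of order $3$ or $7$ lies in a proper parabolic subgroup, so the orders are $3$ and $7$ by (O1) and (O2). But $SL_2(8)\times SL_2(8)$ contains Sylow subgroups for both primes.

Now let $G=Sp_6(4)$. By \cite[Theorem 2]{Dye}, every element of a symplectic group in characteristic $2$ fixes a quadratic form. So neither $x$ nor $y$ fixes forms of both types. An element does fix forms of both types if it stabilizes a nondegenerate plane on which it has order at most $2$. This applies to all four classes of involutions, see \cite{AS}, and to all elements of odd order with nonzero fixed vectors. So $x$ and $y$ have orders in $\{3,5,7,13\}$, and $C_V(x)=C_V(y)=0$.

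Such elements of order $3$, $7$ or $13$ are conjugate into both $G_2(4)$ and $Sp_2(64)$. Such an element of order $5$ has eigenvalues $\zeta^{\pm1},\zeta^{\pm1},\zeta^{\pm1}$ or $\zeta^{\pm1},\zeta^{\pm1},\zeta^{\pm2}$. It is conjugate into $Sp_2(64)$ in the first case, and into $SU_3(4)\leq G_2(4)$ in the second. With (O1), this gives a contradiction.
\end{proof}

\begin{lemma}\label{lem.o7}
If $q\in\{3,5,7,17\}$, then $\Omega_7(q)$ is not generated invariably by two elements of prime order.
\end{lemma}

\begin{proof}
The group has three orbits on $1$-spaces, and each element fixes a $1$-space. So neither $x$ nor $y$ fixes $1$-spaces from all three orbits. This excludes involutions, semisimple elements with $\dim C_V\geq3$, and unipotent elements with at least two Jordan blocks of size $1$. We show that all other elements of prime order are $SO_7(q)$-conjugate into $G_2(q)$.

Consider a semisimple element of odd prime order $r$ with $\dim C_V=1$. The order of $q$ modulo $r$ divides $6$. If it is $3$ or $6$, then $G_2(q)$ contains a Sylow $r$-subgroup. Otherwise $r$ divides $q^2-1$, so $r=3$ for our values of $q$. The element is then central in a subgroup $SL_3(q)$ or $SU_3(q)$ of a conjugate of $G_2(q)$.

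The remaining unipotent elements have Jordan type $(7)$, $(3,2,2)$ or $(3,3,1)$. Each of the first two types is a single $SO_7(q)$-class. These classes contain the regular unipotent elements and the short root elements of $G_2(q)$, respectively. The third type gives two classes, distinguished by the orbit of a nonsingular fixed $1$-space. They contain the regular unipotent elements of $SL_3(q)$ and of $SU_3(q)$.

By (O1), we may assume that $x$ is semisimple. It centralizes a maximal torus of $SO_7(q)$, and no such torus lies in $\Omega_7(q)$. So (O3) gives a contradiction.
\end{proof}

\begin{lemma}\label{lem.oplus}
If $m\in\{4,6,12\}$, then $G=\Omega_{2m}^+(2)$ is not generated invariably by two elements of prime order.
\end{lemma}

\begin{proof}
Put $\widetilde G=O_{2m}^+(2)$. Let $K_1$ be the stabilizer of a totally singular $m$-space, let $K_2=GU_m(2)$, and let $K_3=G\cap O_m^+(4).2$.

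We first show that each element $g$ of odd prime order $r$ is $\widetilde G$-conjugate into some $K_i$. Let $2$ have order $d$ modulo $r$. Then $V$ is the orthogonal sum of $C_V(g)$ and some number $N$ of atoms.
\begin{itemize}
\item If $d$ is odd, then $g$ fixes a totally singular $m$-space.
\item If $d\equiv2\bmod4$, then each atom is a unitary space over $\ff_4$. So is $C_V(g)$, since its type is $(-1)^N$ and half its dimension is congruent to $N$ modulo $2$. Thus $g$ is conjugate into $K_2$.
\item If $4$ divides $d$, then each atom is an orthogonal space over $\ff_4$. So is $C_V(g)$, since its dimension is divisible by $4$. Thus $g$ is conjugate into $K_3$.
\end{itemize}

Next we show that an element $g$ of prime order $r$ fixing no nonsingular vector is $\widetilde G$-conjugate into every $K_i$. If $r$ is odd, then $C_V(g)=0$, and $d$ divides $m$ because $V$ has $+$ type. So $r\in\{3,5,7,13\}$. Each of these primes has only one atom, so $r$ determines the $\widetilde G$-class of $g$. Each $K_i$ contains a Levi subgroup $GL_{m/2}(4)$ of $GL_m(2)$, $GU_m(2)$ or $O_m^+(4)$, or the corresponding extension field subgroup in the first case. This subgroup has an element of order $r$ without nonzero fixed vectors.

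If $r=2$, then $C_V(g)$ is a totally singular $m$-space. Such involutions form one $\widetilde G$-class by \cite{AS}. This class meets $K_1$. It contains the elements of $K_2$ of Jordan type $(2,\ldots,2)$. It also contains the Galois involution of $V_0\otimes\ff_4$ in $K_3$, where $V_0$ is an orthogonal $m$-space over $\ff_2$.

As $G$ is transitive on nonsingular vectors, we may assume that $y$ fixes none. Then $y$ lies in a proper parabolic subgroup, so $x$ has odd order by (O2). If $C_V(x)\neq0$, then $x$ commutes with a reflection, and (O3) gives a contradiction. So $C_V(x)=0$, and by (O2) again $y$ has odd order. Thus the orders are distinct members of $\{3,5,7,13\}$.

An element of order $7$ fixes two totally singular $m$-spaces whose intersection has codimension $3$ in each. So it fixes such a space in each of the two $G$-orbits, and neither order is $7$. The elements $\mathrm{diag}(\omega,\omega,\ldots,\omega)$ and $\mathrm{diag}(\omega^2,\omega,\ldots,\omega)$ of order $3$ in $K_2$ are conjugate by a reflection. So every $\widetilde G$-conjugate of $K_2$ meets every $G$-class of elements of order $3$ without nonzero fixed vectors, and neither order is $3$.

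Hence the orders are $5$ and $13$, and $m=12$. Both $x$ and $y$ then fix a nondegenerate $12$-space of $-$ type. As $G$ is transitive on such spaces, we have a contradiction.
\end{proof}

We can now prove Theorem \ref{thm.main}. Lemma \ref{lem.transvection} and Propositions \ref{prop.sp}--\ref{prop.exc} show that every finite simple group of Lie type not listed in the theorem is generated invariably by two elements of prime order.

Conversely, the groups $Sp_{2k}(2)$ with $k\in\mk$ and $k\geq3$ have no such pair by \cite[Theorem 1]{GSW}. Neither do $L_4(2)$, $U_4(3)$ and $P\Omega_8^+(3)$, by \cite[Section 1]{GSW}. In $Sp_4(2)'\cong A_6$, any two classes of elements of prime order meet a common subgroup $A_5$, or else both consist of elements of order $3$ and meet a Sylow $3$-subgroup. The remaining groups are handled by Lemmas \ref{lem.smallsp}, \ref{lem.o7} and \ref{lem.oplus}. \qed

\end{document}
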